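\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{cons}{Construction}
\newtheorem*{proc}{Procedure}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}

\title{Coloring $3$-uniform hypergraphs without linear cycles\\ of length $1$ modulo $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM} showed that $K_5^3$ is the only obstruction to $2$-colorability among $3$-uniform hypergraphs without linear cycles. We prove that it suffices to forbid the linear cycles of odd length, and that no odd length can be omitted.

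More generally, for every $k\ge2$, a $3$-uniform hypergraph with no linear cycle of length $1$ modulo $k$ is $k$-colorable if and only if it does not contain $K_{2k+1}^3$. This extends a theorem of Tuza on graphs. Such a hypergraph is always $(k+1)$-colorable, and if it has $n$ vertices then its independence number is at least $\frac{2n}{2k+1}$. Both bounds are sharp.

We also show that $3$ is the largest uniformity with a characterization of this kind. For $r\ge4$ no finite list of obstructions suffices, and $2$-colorability is NP-complete even for $r$-uniform hypergraphs with no linear cycle at all.
\end{abstract}

\section{Introduction}

All hypergraphs in this paper are finite. A hypergraph is \emph{mixed} if each of its hyperedges has two or three vertices; this covers both graphs and $3$-uniform hypergraphs. A vertex coloring is \emph{proper} if no hyperedge is monochromatic, and $H$ is \emph{$k$-colorable} if it has a proper coloring with $k$ colors. We write $\alpha(H)$ for the largest size of a vertex set containing no hyperedge, and $K_n^r$ for the complete $r$-uniform hypergraph on $n$ vertices.

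\begin{definition}
A \emph{linear path} of length $m\ge0$ from $x_0$ to $x_m$ is a sequence $x_0,h_1,x_1,\ldots,h_m,x_m$, where the $x_i$ are distinct vertices, $h_i$ is a hyperedge containing $x_{i-1}$ and $x_i$, $h_i\cap h_{i+1}=\{x_i\}$ for $1\le i<m$, and non-consecutive hyperedges are disjoint. Its vertex set consists of $x_0$ and the vertices of all its hyperedges.

A \emph{linear cycle} of length $\ell\ge3$ is a cyclic sequence of $\ell$ hyperedges in which consecutive hyperedges have exactly one common vertex, these $\ell$ common vertices (the \emph{joints}) are distinct, and non-consecutive hyperedges are disjoint.
\end{definition}

Our starting point is the following theorem on hypergraphs without linear cycles.

\begin{thm}[Gy\'arf\'as, Gy\H{o}ri, Simonovits \cite{GGS}]\label{ggs}
Every $n$-vertex $3$-uniform hypergraph $H$ with no linear cycle is $3$-colorable and satisfies $\alpha(H)\ge\frac{2n}{5}$.
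\end{thm}

They asked whether $K_5^3$ is the only reason for needing a third color. This was confirmed in \cite{EGM}.

\begin{thm}[Ergemlidze, Gy\H{o}ri, Methuku \cite{EGM}]\label{egm}
Every $3$-uniform hypergraph containing neither a linear cycle nor $K_5^3$ is $2$-colorable.
\end{thm}

Theorem \ref{egm} corresponds to the fact that forests are bipartite. For graphs, of course, only the odd cycles matter, and there is a version for any number of colors.

\begin{thm}[Tuza \cite{Tuza}]\label{tuza}
For $k\ge2$, every graph with no cycle of length $1$ modulo $k$ is $k$-colorable.
\end{thm}

For hypergraphs, the closest result we know of is Sterboul's conjecture, proved by D\'efossez \cite{Def}. It says that a hypergraph which is not $2$-colorable contains an odd cycle whose non-consecutive hyperedges are disjoint and whose consecutive hyperedges meet in a single vertex, \emph{with at most one exception}. Such a cycle need not be linear, as $K_5^3$ shows. Our main result finds a linear one, for any number of colors, and contains both Theorem \ref{egm} and Theorem \ref{tuza}.

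\begin{thm}\label{main}
Let $k\ge2$, and let $H$ be a mixed hypergraph with no linear cycle of length $1$ modulo $k$. Then $H$ is $k$-colorable if and only if it does not contain $K_{2k+1}^3$.
\end{thm}

\begin{corollary}\label{odd}
Every $n$-vertex $3$-uniform hypergraph $H$ containing neither an odd linear cycle nor $K_5^3$ is $2$-colorable. In particular, $\alpha(H)\ge\lceil\frac n2\rceil$.
\end{corollary}

Theorem \ref{main} also shows that a $3$-uniform hypergraph with no linear cycle longer than $k$ is $k$-colorable unless it contains $K^3_{2k+1}$. When $k$ is even, it is enough to bound the lengths of the odd linear cycles.

\begin{remark}
No odd length $\ell\ge3$ can be allowed in Corollary \ref{odd}. For each edge $uv$ of the graph cycle $C_\ell$, take a new triple $T_{uv}$, and use as hyperedges $T_{uv}$ and the triples $uvx$ with $x\in T_{uv}$. A proper $2$-coloring uses both colors on $T_{uv}$, so it gives $u$ and $v$ different colors. As $\ell$ is odd, there is no such coloring. Every hyperedge has a vertex of degree $2$, so there is no $K_5^3$. A linear cycle has at most one hyperedge through any pair $uv$, and hence cannot use $T_{uv}$. It therefore follows $C_\ell$ and has length $\ell$.
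\end{remark}

When copies of $K^3_{2k+1}$ are present, we obtain the corresponding extension of Theorem \ref{ggs}.

\begin{thm}\label{cliques}
Let $k\ge2$, and let $H$ be a mixed hypergraph on $n$ vertices with no linear cycle of length $1$ modulo $k$. Then $H$ is $(k+1)$-colorable and $\alpha(H)\ge\frac{2n}{2k+1}$.
\end{thm}

Both bounds are attained by disjoint copies of $K^3_{2k+1}$, which have no linear cycle longer than $k$.

Both \cite{GGS} and \cite{EGM} ask what survives in higher uniformity. One might hope for a version of Theorem \ref{main}, or at least of Theorem \ref{egm}, with finitely many exceptional subhypergraphs. This fails for every $r\ge4$.

\begin{thm}\label{higher}
Fix $r\ge4$ and $k\ge2$, and let $\mathcal H$ be the class of $r$-uniform hypergraphs with no linear cycle longer than $k$. (For $k=2$ these have no linear cycle at all.)
\begin{enumerate}
\item For every $N$, some member of $\mathcal H$ is not $k$-colorable although all of its subhypergraphs on at most $N$ vertices are.
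\item Deciding $k$-colorability is NP-complete even for inputs from $\mathcal H$.
\end{enumerate}
\end{thm}

In place of the skeletons of \cite{GGS,EGM}, our proofs use recoloring. Shifting colors cyclically is the method of generalized Kempe chains, by which Moore and West \cite{MW} prove Theorem \ref{tuza}. Recoloring along a path of monochromatic hyperedges, changing each vertex at most once, follows D\'efossez \cite{Def}. What has to be added is a way to handle hyperedges that return to the path in two vertices. We postpone these until the search backtracks, and then compare two successive searches.

Section \ref{defs} fixes the terminology. Theorem \ref{main} is deduced in Section \ref{mainproof} from our main lemma, Lemma \ref{mainlemma}, whose proof occupies Section \ref{lemmaproof}. Sections \ref{cliqueproof} and \ref{higherproof} treat Theorems \ref{cliques} and \ref{higher}, and Section \ref{conclusion} lists what remains open.

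\section{Definitions}\label{defs}

From now on $k\ge2$ is fixed, and all congruences are modulo $k$. A linear cycle is \emph{bad} if its length is $\equiv1$.

\begin{definition}
For distinct vertices $u,v$ of a mixed hypergraph $H$, let $N(uv)$ be the set of vertices $w\notin\{u,v\}$ with $uvw\in E(H)$. The pair $uv$ is \emph{covered} if it lies in a hyperedge. The \emph{shadow} of $H$ is the graph of covered pairs.
\end{definition}

\begin{definition}[ascending path]
Let $\P=x_0,h_1,x_1,\ldots,h_m,x_m$ be a linear path. Its \emph{bases} are the sets $B_i=h_i\setminus\{x_i\}$ for $1\le i\le m$. Given a coloring $\gamma$ with colors in $\Z_k$, we call $\P$ \emph{ascending} if every base is monochromatic and $\gamma(x_i)=\gamma(x_0)+i$ for every $i$.
\end{definition}

The sets $B_1,\ldots,B_m,\{x_m\}$ partition $V(\P)$. Since $x_{i-1}\in B_i$, the base $B_i$ of an ascending path has color $\gamma(x_0)+i-1$. The hyperedges $h_i,\ldots,h_m$ form a linear path from any chosen vertex of $B_i$ to $x_m$, with vertex set $B_i\cup\dots\cup B_m\cup\{x_m\}$. We write $\P_j$ for the initial segment of $\P$ ending at $x_j$.

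\begin{definition}[raising]
Let $\varphi$ be a coloring with colors in $\Z_k$ and let $U$ be a set of vertices. The coloring $\varphi_U$ equals $\varphi+1$ on $U$ and $\varphi$ elsewhere. The vertices of $U$ are called \emph{raised}, and to \emph{raise} a vertex is to add it to $U$.
\end{definition}

\section{Proof of Theorem \ref{main}: $k$-colorability in the absence of $K^3_{2k+1}$}\label{mainproof}

\begin{lemma}[Main Lemma]\label{mainlemma}
Let $H$ be a mixed hypergraph without bad cycles. Suppose that $H$ is not $k$-colorable, but becomes $k$-colorable when any one hyperedge is deleted. Then $H$ is $3$-uniform, and $\abs{N(uv)}\ge2k-1$ for every covered pair $uv$.
\end{lemma}

We first derive the theorem from this lemma. Expanding a cycle of the shadow into a linear cycle, as we do here, is a standard step; see \cite{KMV}.

\begin{proof}[Proof of Theorem \ref{main}]
By the pigeonhole principle, $K^3_{2k+1}$ is not $k$-colorable. Conversely, suppose that $H$ is not $k$-colorable. After deleting hyperedges we may assume that Lemma \ref{mainlemma} applies to $H$. For a covered pair $uv$, put $Q(uv)=N(uv)\cup\{u,v\}$.

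\begin{claim}\label{sameQ}
If $uvw\in E(H)$, then $Q(uv)=Q(uw)$, and this set has $2k+1$ elements.
\end{claim}

\begin{proof}
The shadow contains a cycle $C$ of length $k+1$ through the edges $uv$ and $uw$. To find it, start with the triangle $uvw$. While the current cycle has length at most $k$, take one of its edges $xy$ other than $uv$ and $uw$, and insert between $x$ and $y$ a vertex of $N(xy)$ not yet on the cycle. Such a vertex exists because $\abs{N(xy)}\ge2k-1$.

For each of the $k+1$ edges $xy$ of $C$, the set $N(xy)\setminus V(C)$ has at least $(2k-1)-(k-1)=k$ elements. Distinct representatives of these sets would give a linear cycle of length $k+1$, which is bad. By Hall's theorem, all $k+1$ sets must therefore equal one $k$-element set $Y$. So for every edge $xy$ of $C$ we have $Q(xy)\subseteq V(C)\cup Y$, and equality holds because $\abs{Q(xy)}\ge2k+1$.
\end{proof}

Fix a covered pair $uv$ and let $Q=Q(uv)$. By Claim \ref{sameQ}, $Q(ux)=Q$ for every $x\in Q\setminus\{u\}$. Hence for distinct $x,y\in Q\setminus\{u\}$ we have $uxy\in E(H)$, and the claim gives $Q(xy)=Q(xu)=Q$. Thus every triple in $Q$ is a hyperedge, and $\abs Q=2k+1$.
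\end{proof}

\subsection{Proof of Lemma \ref{mainlemma} (Main Lemma)}\label{lemmaproof}

\subsubsection*{Preparatory lemmas}

In the next two lemmas, $H$ is any mixed hypergraph without bad cycles, colored (not necessarily properly) with colors in $\Z_k$, and $\P=x_0,h_1,\ldots,h_m,x_m$ is an ascending path with bases $B_1,\ldots,B_m$.

\begin{lemma}\label{return}
If $f$ is a monochromatic hyperedge containing $x_m$, then either $f\cap V(\P)=\{x_m\}$, or $f=B_i\cup\{x_m\}$ for some $i$ with $\abs{B_i}=2$.
\end{lemma}

\begin{proof}
Suppose that $f$ meets a base, and let $i$ be largest with $f\cap B_i\ne\emptyset$. Then $B_i$ and $x_m$ have the same color, so $m-i+1$ is a positive multiple of $k$. If $\abs{f\cap B_i}=1$, then $h_i,\ldots,h_m,f$ is a linear cycle of length $m-i+2\equiv1$, a contradiction. So $\abs{f\cap B_i}=2$, and the lemma follows from $\abs f\le3$ and $\abs{B_i}\le2$.
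\end{proof}

\begin{lemma}\label{closing}
Suppose that $x_0$ has color $1$ and $x_m$ has color $0$. Let $s,t\notin V(\P)$ be distinct vertices of color $0$ with $stx_m\in E(H)$. If $w\in N(sx_0)$ has color $1$, then $B_1=\{x_0,w\}$.
\end{lemma}

\begin{proof}
The colors show that $m\ge1$, $m\equiv-1$ and $w\notin\{t,x_m\}$. In particular, $sx_0w$ and $stx_m$ meet only in $s$. If $w\notin V(\P)$, then
\[
sx_0w,\ h_1,\ldots,h_m,\ stx_m
\]
is a linear cycle of length $m+2\equiv1$. So $w\in B_i$ for some $i$, and $i\equiv1$ because $B_i$ has color $i$. If $i>1$, then $x_0$ lies in none of $h_i,\ldots,h_m$, and
\[
sx_0w,\ h_i,\ldots,h_m,\ stx_m
\]
is a linear cycle of length $m-i+3\equiv1$. Hence $i=1$.
\end{proof}

We now describe the recoloring. Let $G$ be a mixed hypergraph without bad cycles, let $\varphi\colon V(G)\to\Z_k$, and let $U\subseteq V(G)$. Assume that \emph{both} $\varphi$ and $\varphi_U$ are proper colorings of $G$, and let $x_0\in V(G)\setminus U$. The procedure enlarges $U$ and maintains a linear path $\P$, whose last vertex we denote by $x_m$. Colors always refer to the current coloring $\varphi_U$.

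\begin{proc}
Raise $x_0$, and let $\P$ consist of $x_0$ alone. Then repeatedly perform whichever of the following steps applies.
\begin{description}
\item[Step 1.] If some monochromatic hyperedge $f$ of $G$ satisfies $f\cap V(\P)=\{x_m\}$, choose an unraised vertex $y\in f$, raise it, and append $f,y$ to $\P$.
\item[Step 2.] If there is no such hyperedge and $m\ge1$, replace $\P$ by $\P_{m-1}$, leaving $U$ unchanged. If there is no such hyperedge and $m=0$, stop.
\end{description}
\end{proc}

\begin{lemma}\label{procedure}
Whatever choices are made, Step 1 always finds an unraised vertex, $\P$ is always ascending, and the procedure stops with a proper coloring of $G$.
\end{lemma}

\begin{proof}
A monochromatic hyperedge with all its vertices raised would be monochromatic under $\varphi$ as well. So the vertex $y$ in Step 1 exists. Since $x_m$ is raised, $y\ne x_m$, and hence $y\notin V(\P)$. Raising $y$ thus changes no color on $\P$, and the extended path is ascending. Each Step 1 raises a new vertex, and each Step 2 shortens $\P$ or stops, so the procedure terminates.

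We show that the following holds throughout.
\begin{equation}\label{invariant}
\text{Every monochromatic $f\in E(G)$ satisfies $f\cap V(\P_j)=\{x_j\}$ for some $0\le j\le m$.}
\end{equation}
Just after $x_0$ is raised, every monochromatic hyperedge contains $x_0$, so \eqref{invariant} holds.

Consider the situation after a Step 1, with $x_m$ the vertex just raised. A hyperedge that was already monochromatic keeps its index $j$. A newly monochromatic hyperedge $f$ contains $x_m$. By Lemma \ref{return}, either $j=m$ works or $f=B_i\cup\{x_m\}$ for some $i$. In the latter case $j=i-1$ works, because $B_i\cap V(\P_{i-1})=\{x_{i-1}\}$ and $x_m\notin V(\P_{i-1})$.

Step 2 is performed only when $j=m$ works for no monochromatic hyperedge. So it preserves \eqref{invariant}, and when the procedure stops no monochromatic hyperedge is left.
\end{proof}

\subsubsection*{Two rounds of recoloring}

Let $H$ be as in Lemma \ref{mainlemma}. Fix a hyperedge $e$ and distinct vertices $a,b\in e$. Let $\varphi\colon V(H)\to\Z_k$ be a coloring under which $e$ is the only monochromatic hyperedge, with the colors named so that $e$ has color $0$. We will prove that
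\begin{equation}\label{goal}
\text{$\abs e=3$, and $N(ab)$ contains two distinct vertices $w,w'$ with $\varphi(w)=\varphi(w')=1$.}
\end{equation}
This suffices. Indeed, the names of the $k-1$ nonzero colors may be permuted arbitrarily, so $N(ab)$ then contains two vertices of each nonzero color. It also contains the third vertex of $e$, whence $\abs{N(ab)}\ge2(k-1)+1$.

We use the following claim twice.

\begin{claim}\label{round}
Let $U\subseteq V(H)$, let $h$ be a hyperedge all of whose vertices have color $0$ under $\varphi_U$, let $x\in h\setminus U$, and put $B=h\setminus\{x\}$. Assume that $B$ meets $e$, and that every hyperedge monochromatic under $\varphi_U$ contains $x$ and meets $B$.

Then the procedure can be run from $x$ on the subhypergraph $G$ induced by $V(H)\setminus B$, and $\abs B=2$. After any such run, $H$ has a monochromatic hyperedge, and each of its monochromatic hyperedges has the form $B\cup\{z\}$, where $z$ was raised during the run.
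\end{claim}

\begin{proof}
The assumptions ensure that $\varphi$ and $\varphi_U$ are proper on $G$, so the procedure applies. Since $H$ is not $k$-colorable, it has a monochromatic hyperedge after the run. Let $f$ be any such hyperedge.

By Lemma \ref{procedure}, $f$ meets $B$. Hence $f$ has color $0$ and does not contain $x$, which now has color $1$. So $f$ was not monochromatic before the run. Let $z$ be the last vertex of $f$ to be raised during the run, and consider the moment just after it was raised.

At that moment $f$ is monochromatic, and $\P$ is an ascending path from $x$ to $z$ avoiding $B$. Since $B$ has color $0$ and $x$ has color $1$, placing $h$ in front of $\P$ gives an ascending path in $H$ whose first base is $B$. As $f$ meets $B$, Lemma \ref{return} yields $\abs B=2$ and $f=B\cup\{z\}$.
\end{proof}

\noindent\textbf{Round 1.} Apply Claim \ref{round} with $U=\emptyset$, $h=e$ and $x=a$. In this run we impose one rule: \emph{in Step 1, choose $y\in N(ab)$ whenever $f$ has an unraised vertex in $N(ab)$.}

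The claim shows that $e$ is a triple $abc$, and that after the run every monochromatic hyperedge contains $b$ and $c$. Fix one of them, $bcd$. The vertex $d$ was raised in this round and now has color $0$. Let $\P$ be the path from $a$ to $d$ held by the procedure just after $d$ was raised.

\medskip
\noindent\textbf{Round 2.} Keep the set $U$ produced by Round 1; it contains $a$ but not $b$. Apply Claim \ref{round} with $h=bcd$ and $x=b$, so that $B=\{c,d\}$. Its assumptions hold because $c\in e$ and all monochromatic hyperedges contain $b$ and $c$. After the run there is a monochromatic hyperedge $cdg$, where $g$ was raised in this round and now has color $0$. Let $\P'$ be the path from $b$ to $g$ held by the procedure just after $g$ was raised.

\medskip
We now compare the two paths. At the moment when $\P'$ was recorded, $a$ had color $1$, since no vertex is raised twice. Also $a\in N(cb)$, and $\P'$ avoids $c$ and $d$. By Lemma \ref{closing} with $s=c$ and $t=d$, the first base of $\P'$ is $\{b,a\}$. So the first hyperedge of $\P'$ is $abw$, where $w$ was raised from color $1$ in Round 2. Thus $w\in N(ab)$, $\varphi(w)=1$, and $w$ was unraised throughout Round 1.

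In particular, $w$ had color $1$ at the moment when $\P$ was recorded. The path $\P$ avoids $b$ and $c$. By Lemma \ref{closing} with $s=b$ and $t=c$, its first base is $\{a,w\}$. So the first hyperedge of $\P$ is $aww'$, where $w'$ is the vertex raised when this hyperedge was appended. Hence $w'\ne w$ and $\varphi(w')=1$. At that step $w\in N(ab)$ was an available choice, so our rule forces $w'\in N(ab)$. This proves \eqref{goal}, and with it Lemma \ref{mainlemma}. \qed

\section{Proof of Theorem \ref{cliques}: Hypergraphs containing $K^3_{2k+1}$}\label{cliqueproof}

Let $H$ be a mixed hypergraph without bad cycles. By a \emph{clique} we mean the vertex set of a copy of $K^3_{2k+1}$ in $H$.

\begin{lemma}\label{ear}
If $Q$ is a clique, then no linear path of positive length meets $Q$ in exactly its two ends. In particular, no hyperedge meets $Q$ in exactly two vertices.
\end{lemma}

\begin{proof}
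Suppose that such a path has length $m\ge1$, and choose $j\in\{1,\ldots,k\}$ with $m+j\equiv1$. Then $m+j\ge k+1\ge3$. Since $2j+1\le\abs Q$, the two ends are joined by a linear path consisting of $j$ triples inside $Q$. The two paths together form a bad cycle.
\end{proof}

\subsection{The number of colors}

Suppose that $H$ is not $(k+1)$-colorable. We may assume that deleting any hyperedge makes it $(k+1)$-colorable. By Theorem \ref{main}, $H$ has a clique $Q$. Choose a triple $e\subseteq Q$, a vertex $a\in e$, and a $(k+1)$-coloring $\varphi$ under which only $e$ is monochromatic.

Call the color of $e$ color $0$. It occurs exactly three times in $Q$, and every other color occurs there at most twice. Since $\abs{Q\setminus e}=2k-2$, one of the other $k$ colors occurs in $Q$ at most once; call it $1$. Name the remaining colors so that the set of colors is $\Z_k\cup\{*\}$.

Let $G$ be the subhypergraph induced by the vertices that neither have color $*$ nor belong to $Q\setminus\{a\}$. Run the procedure on $G$ from $a$, starting with $U=\emptyset$. Afterwards $G$ is properly colored, the class of color $*$ is unchanged, and every color occurs at most twice in $Q$. Some hyperedge $f$ of $H$ is still monochromatic. By Lemma \ref{ear} it must satisfy $f\cap Q=\{x\}$ for some $x\ne a$.

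As $f\ne e$, it contains a raised vertex. Let $z$ be the last vertex of $f$ to be raised, and let $h_1,\ldots,h_m$ be the hyperedges of the ascending path from $a$ to $z$ at that moment. Let $i$ be smallest with $h_i\cap f\ne\emptyset$. If $\abs{h_i\cap f}=2$, then $h_i\cap f=f\setminus\{x\}$ contains $z$, so $i=m$. This is impossible, since at that moment $f$ is monochromatic and no other vertex of $h_m$ has the color of $z$.

Hence $\abs{h_i\cap f}=1$, and $h_1,\ldots,h_i,f$ is a linear path from $a$ to $x$ meeting $Q$ only in its ends. This contradicts Lemma \ref{ear}.

\subsection{The independence number}

Now let $H$ again be any $n$-vertex mixed hypergraph without bad cycles.

\begin{claim}\label{leaf}
Every nonempty family of cliques has a member that shares at most one vertex with the union of the others.
\end{claim}

\begin{proof}
By Lemma \ref{ear}, distinct cliques share at most one vertex. Consider the bipartite incidence graph between the cliques of the family and the vertices lying in at least two of them. Suppose that it has a cycle, and let $Q_1,x_1,Q_2,\ldots,Q_t,x_t$ be a shortest one. Then $t\ge3$, and non-consecutive cliques on this cycle are disjoint. For $2\le i\le t$, choose a triple of $Q_i$ containing $x_{i-1}$ and $x_i$. These triples form a linear path meeting $Q_1$ exactly in its ends, contrary to Lemma \ref{ear}.

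So the incidence graph is a forest and has a node of degree at most one. This node is necessarily a clique, and it has the required property.
\end{proof}

Start with the family of all cliques. Select a member $Q$ as in Claim \ref{leaf}, and mark the vertex it shares with the others (or any of its vertices if it shares none). Discard all cliques containing the marked vertex, and repeat until none remain.

The selected cliques are pairwise disjoint, so at most $\frac n{2k+1}$ vertices are marked. The unmarked vertices contain no clique, so by Theorem \ref{main} they induce a $k$-colorable hypergraph. Its largest color class gives
\[
\alpha(H)\ge\frac1k\left(n-\frac n{2k+1}\right)=\frac{2n}{2k+1}.
\]
This completes the proof of Theorem \ref{cliques}. \qed

\section{Proof of Theorem \ref{higher}: Uniformity at least $4$}\label{higherproof}

Fix $r\ge4$. Our examples are assembled by the following operation.

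\begin{lemma}\label{assemble}
Let $j\ge2$ and $\abs X=j(r-2)+1$. For each $(r-1)$-subset $g$ of $X$, let $L_g$ be an $r$-uniform hypergraph and let $D_g\subseteq V(L_g)$, where $X$ and the sets $V(L_g)$ are pairwise disjoint. Take all the $L_g$ together with the hyperedges $g\cup\{x\}$ for $x\in D_g$. Then every linear cycle of the resulting hypergraph lies in one $L_g$ or has length at most $j$.
\end{lemma}

\begin{proof}
For each $g$, a linear cycle uses at most one hyperedge of the form $g\cup\{x\}$. A cycle with hyperedges both in and out of $L_g$ would enter and leave $L_g$ at two different joints, and so would need two of them. Thus a cycle that lies in no $L_g$ consists of hyperedges $g\cup\{x\}$ with distinct sets $g$. These sets form an $(r-1)$-uniform linear cycle in $X$. If its length is $\ell$, then $\ell(r-2)\le j(r-2)+1$, and so $\ell\le j$ because $r\ge4$.
\end{proof}

Let $F$ be a $3$-uniform hypergraph and let $N\ge1$. For each $k\ge2$ we construct an $r$-uniform hypergraph $H_k$ such that
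\begin{enumerate}
\item[(a)] $H_k$ has no linear cycle longer than $k$;
\item[(b)] $H_k$ is $k$-colorable if and only if $F$ is $2$-colorable;
\item[(c)] every subhypergraph of $H_k$ on at most $N$ vertices is $k$-colorable.
\end{enumerate}
Taking $F=K_5^3$ then proves the first part of the theorem. For $N=1$ the construction takes polynomial time, so the second part follows from Lov\'asz's theorem \cite{Lov} that $2$-colorability of $3$-uniform hypergraphs is NP-complete.

\subsection{Two colors}

\begin{cons}
For each $f\in E(F)$, take a new $r$-set $R_f$ and a surjection $\pi\colon R_f\to f$. Let $R$ be the union of the sets $R_f$. Join each $u\in R$ to $\pi(u)$ by a graph path with $2N$ edges and new inner vertices. Together with $V(F)$, these paths form a forest $\Gamma$, in which any path between two distinct vertices of $R$ has $4N$ edges.

Take two new $(r-2)$-sets $Z$ and $W$, and for each $z\in Z$ a new $(r-1)$-set $Y_z$. Let $L$ be the hypergraph on all these vertices with hyperedges
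\[
R_f\quad(f\in E(F)),\qquad Y_z\cup\{z\}\quad(z\in Z),\qquad Z\cup\{x,y\},\ W\cup\{x,y\}\quad(xy\in E(\Gamma)).
\]
We obtain $H_2$ from Lemma \ref{assemble} with $j=2$. For one fixed $(r-1)$-set $A\subseteq X$, let $L_A=L$ and $D_A=W\cup\bigcup_{z\in Z}Y_z$. For each $g\ne A$, let $L_g$ be a single hyperedge and $D_g=V(L_g)$.
\end{cons}

For (a), it is enough by Lemma \ref{assemble} to show that $L$ has no linear cycle. Suppose it has one. The cycle cannot use $Y_z\cup\{z\}$, which meets the other hyperedges of $L$ only in $z$. It uses at most one hyperedge containing $Z$ and at most one containing $W$, since $r-2\ge2$. So it uses some $R_f$, and all its joints lie in $\Gamma$. The sets $R_f$ are pairwise disjoint. Therefore, following the cycle from one of them to the next (possibly the same one), we pass through one or two other hyperedges. This gives a path in $\Gamma$ with at most two edges between distinct vertices of $R$, a contradiction.

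For (b), consider a proper $2$-coloring of $H_2$. Some $(r-1)$-subset $g$ of $X$ is monochromatic, say red, and then $D_g$ is blue. This forces $g=A$, since every other $D_g$ is a hyperedge. Thus $W$ and all $Y_z$ are blue, and $Z$ is red. It follows that $\Gamma$ is properly colored, so each $u\in R$ has the color of $\pi(u)$. As no $R_f$ is monochromatic, $F$ is properly colored.

In the other direction, color $A\cup Z$ red, color $(X\setminus A)\cup D_A$ blue, and use both colors on each $D_g$ with $g\ne A$. Since $\abs{X\setminus A}=r-2$, every $g\ne A$ receives both colors. Hence no hyperedge disjoint from $V(\Gamma)$ is monochromatic. It remains to color $\Gamma$ properly so that no $R_f$ is monochromatic. If $F$ is $2$-colorable, we do this by extending a proper coloring of $F$ along the paths. This proves (b).

For (c), let $S$ be a set of at most $N$ vertices, and color the vertices outside $\Gamma$ as in the previous paragraph. Use both colors on each $R_f$. Each component of the forest induced by $S\cap V(\Gamma)$ contains at most one vertex of $R$, so the colors on $S\cap R$ extend to a proper $2$-coloring of this forest. Then no hyperedge inside $S$ is monochromatic.

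\subsection{More colors}

For $k\ge3$, obtain $H_k$ from Lemma \ref{assemble} with $j=k$, taking every $L_g$ to be a copy of $H_{k-1}$ and $D_g=V(L_g)$. Property (a) follows by induction.

In a proper $k$-coloring of $H_k$, some $(r-1)$-set $g\subseteq X$ is monochromatic, and its color is missing from $L_g$. So $H_{k-1}$ is $(k-1)$-colorable. Conversely, proper colorings of the copies $L_g$ with $k-1$ colors extend to $H_k$ if we give all of $X$ the remaining color. This proves (b). The same extension, applied to the subhypergraph induced by a set of at most $N$ vertices, proves (c). \qed

\section{Concluding Remarks}\label{conclusion}

Theorem \ref{higher} rules out an $r$-uniform version of Theorem \ref{main} with finitely many obstructions. It leaves room for a version of Theorem \ref{cliques}, which we have been unable to prove or disprove.

\begin{problem}
Let $r\ge4$ and $k\ge2$. Is every $r$-uniform hypergraph with no linear cycle of length $1$ modulo $k$ colorable with $k+1$ colors?
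\end{problem}

This would be sharp, by $K^r_{k(r-1)+1}$. Even for hypergraphs with no linear cycle at all, we know no bound independent of $r$. Our argument breaks down at Lemma \ref{return}: when $r\ge4$, a hyperedge can meet a base $B_i$ in two vertices without containing $x_{i-1}$.

The procedure also depends on all vertices using the same cyclic order of colors, so it does not address the list version of Theorem \ref{egm}.

\begin{problem}
Let $H$ be a $3$-uniform hypergraph containing neither a linear cycle nor $K_5^3$. Can $H$ be properly colored from any assignment of lists of size $2$?
\end{problem}

\end{document}
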